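\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Accessibility without nested cuts]{A short proof of Hamann's accessibility theorem, without nested cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamann proved that if the cycle space of a quasi-transitive graph $G$ is a finitely generated $\Aut(G)$-module, then so is its cut space. His proof rests on the Dicks--Dunwoody theorem on invariant nested families of cuts. We give a short proof from first principles that uses no nested family, structure tree or track. It consists of a submodularity argument, the pigeonhole principle and a parity count. The graph need not be locally finite or connected.
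\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph. Edge sets are added modulo $2$, and cycles are identified with their edge sets. For $A\subseteq V$, let $\delta A$ be the set of edges with exactly one end in $A$. A \emph{cut} is a \emph{finite} set of the form $\delta A$. Since $\delta(A\triangle B)=\delta A+\delta B$, the cuts form a vector space over $\mathbb F_2$, the \emph{cut space}. The \emph{cycle space} consists of the finite sums of cycles. A \emph{bridge} is an edge that forms a cut by itself or, equivalently, lies on no cycle.

Let $\Gamma\le\Aut(G)$. A subset of either space \emph{generates it as a $\Gamma$-module} if the $\Gamma$-translates of its elements span the space. The graph is \emph{quasi-transitive} if $\Aut(G)$ has finitely many orbits on $V$.

\begin{theorem}[Hamann {\cite[Theorems 1.1 and 3.1]{H}}]\label{main}
Let $G$ be a transitive or, more generally, quasi-transitive graph. If its cycle space is a finitely generated $\Aut(G)$-module, then so is its cut space.
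\end{theorem}

\subsection*{Earlier proofs}
Theorem~\ref{main} is a graph-theoretic form of Dunwoody's theorem that finitely presented groups are accessible \cite{D85}. Dunwoody's proof constructs invariant families of disjoint minimal tracks in a $2$-complex. Cornulier \cite[Theorem 4.C.3]{C} used simplicial $2$-complexes to obtain accessibility in the locally finite case, independently of Hamann.

The simplest proof of the full theorem that I know of is Hamann's. It imports two results about a connected graph. Call $\delta A$ \emph{tight} if $A$ and $V\setminus A$ induce connected subgraphs. Call a family of cuts \emph{nested} if, for any two members, a side of one is contained in a side of the other.
\begin{itemize}
\item[(a)] (Dicks and Dunwoody \cite[II.2.20--21]{DD}; see \cite{D16} for a later account.) There are $\Aut(G)$-invariant nested families $\mathcal E_1\subseteq\mathcal E_2\subseteq\cdots$ such that $\mathcal E_n$ consists of tight cuts of size at most $n$ and spans all cuts of size at most $n$.
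\item[(b)] (Thomassen and Woess \cite[Proposition 4.1]{TW}.) Each edge lies in only finitely many tight cuts of any given size.
\end{itemize}
By (a) and (b), the members of $\mathcal E_n$ that split a generating cycle in a given way form a finite chain. Hamann bounds the number of orbits in $\mathcal E_n$ by counting the ends of these chains. Recently MacManus \cite{M} gave a relative version, and observed that a minor modification of Hamann's proof needs only topological generation of the cycle space.

\subsection*{What is new}
Both the track proof and Hamann's proof first need an invariant family of non-crossing objects, and constructing it is a substantial theorem in itself. We show that this step is unnecessary. We neither use nor reprove (a) or (b), and our argument quotes no other result. It proves the following statement directly.

\begin{theorem}\label{count}
Let $G$ be any graph and let $\Gamma\le\Aut(G)$. Suppose that cycles $C_1,\dots,C_m$ generate the cycle space as a $\Gamma$-module. Then the cut space is generated as a $\Gamma$-module by the bridges together with at most
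\[
K=2\bigl(|C_1|^2+\dots+|C_m|^2\bigr)
\]
further cuts.
\end{theorem}

To deduce Theorem~\ref{main} one only needs to know that a quasi-transitive graph has finitely many orbits of bridges. This is obvious for locally finite graphs, and we check it in general in Section~\ref{end}.

The idea is to choose generators greedily, smallest first, and to give each a colour. Coloured sets may cross. However, those that a given edge leaves are closed under union and intersection, and these operations create no new colours. This closure property replaces nestedness, and the finiteness of the set of colours replaces (b).

Several ingredients are adapted from earlier work. Step~1 below is a variant of the corner argument for thin cuts of Dicks and Dunwoody \cite{DD,D16}. Charging generators to extreme positions on the generating cycles is the Kneser-type count of \cite{D85,H}. The parity argument in Step~3 is of the kind used by Tim\'ar \cite[Theorem 5.1]{T} and by Hamann \cite[Lemma 2.4]{H}.

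\section{Proof of Theorem \ref{count}}

Call the $\Gamma$-translates of $C_1,\dots,C_m$ \emph{basic cycles}. We use the hypothesis only through the usual parity test.

\begin{itemize}
\item[(P)] \emph{A finite edge set $D$ is a cut if and only if it meets every basic cycle in an even number of edges.}
\end{itemize}
Indeed, a cut meets every cycle evenly. Conversely, if $D$ meets all basic cycles evenly, then by linearity it meets all cycles evenly, so every closed walk traverses $D$ an even number of times. Fix a root in each component of $G$. Then $D=\delta A$, where $A$ is the set of vertices reached from a root by a walk that traverses $D$ an odd number of times.

\subsection*{The colouring}
Suppose that the theorem fails. Let $M_0$ be the span of the bridges. For $i=1,\dots,K+1$ in turn, choose a cut $F_i\notin M_{i-1}$ of least size, and let $M_i$ be the $\Gamma$-module generated by $M_{i-1}$ and $F_i$.

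A cut has \emph{colour $i$} if it lies in $M_i\setminus M_{i-1}$ and has size $|F_i|$. A vertex set $A$ has colour $i$ if $\delta A$ is a cut of colour $i$. A set has at most one colour, and may have none. Colours are preserved by $\Gamma$, and all $K+1$ colours occur. Moreover:

\begin{itemize}
\item[(C)] \emph{If a coloured cut $F$ is a sum $X+Y$ of two cuts with $|Y|<|F|$, then $|X|\ge|F|$. If equality holds, then $X$ has the colour of $F$.}
\end{itemize}
For if $F$ has colour $i$, then $Y\in M_{i-1}$ by the choice of $F_i$. Hence $X\in M_i\setminus M_{i-1}$, and so $|X|\ge|F_i|=|F|$.

In particular, \emph{a coloured cut $F$ contains no nonempty cut other than itself}, because such a cut $D$ would write $F$ as the sum of the two smaller cuts $D$ and $F+D$.

\subsection*{Step 1: unions and intersections}
\emph{Let $A$ and $B$ be coloured vertex sets, and suppose that some edge joins $A\cap B$ to $V\setminus(A\cup B)$. Then $A\cap B$ and $A\cup B$ are coloured, and their colours are those of $A$ and $B$ in some order.}

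\smallskip
Put $a=|\delta A|$ and $b=|\delta B|$, where without loss of generality $a\ge b$. Let
\[
P=\delta(A\cap B),\quad Q=\delta(A\cup B),\quad S=\delta(A\setminus B),\quad T=\delta(B\setminus A).
\]
These sets lie in $\delta A\cup\delta B$, so they are cuts, and
\begin{equation}\label{sums}
\delta A=P+S=Q+T,\qquad \delta B=Q+S=P+T.
\end{equation}
Write $e(X,Y)$ for the number of edges between $X$ and $Y$. Counting edges gives
\begin{align}
|P|+|Q|&=a+b-2e(A\setminus B,\,B\setminus A)\le a+b,\label{weak}\\
|S|+|T|&=a+b-2e\bigl(A\cap B,\,V\setminus(A\cup B)\bigr)<a+b.\label{strict}
\end{align}

Suppose that $|S|,|T|\ge b$. Then \eqref{strict} gives $|S|,|T|<a$, and so $b<a$. Applying (C) to both expressions for $\delta A$ in \eqref{sums} gives $|P|+|Q|\ge2a>a+b$, contrary to \eqref{weak}.

So $|S|<b$ or $|T|<b$. If $|S|<b$, apply (C) to $\delta A=P+S$ and $\delta B=Q+S$ to get $|P|\ge a$ and $|Q|\ge b$. By \eqref{weak} both are equalities. Hence $P$ has the colour of $A$ and $Q$ has the colour of $B$. If $|T|<b$, the same argument applies with $P$ and $Q$ exchanged.

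\subsection*{Step 2: a spare colour}
A \emph{flag} is a triple $(x,y,z)$ of vertices of a basic cycle such that $xy$ is an edge of that cycle. We allow $z=x$. There are at most $K$ orbits of flags under $\Gamma$. A vertex set \emph{fits} $(x,y,z)$ if it contains $x$ and $z$ but not $y$.

\smallskip
\emph{For each flag $f$ there is a colour $i$ such that every coloured set fitting $f$ has a subset of colour $i$ fitting $f$.}

\smallskip
Otherwise, for each $i$ choose a coloured set $A_i$ that fits $f=(x,y,z)$ and has no such subset. The set $A_1\cap\dots\cap A_{K+1}$ fits $f$. By Step~1, applied repeatedly with the edge $xy$, it has some colour $j$. This contradicts the choice of $A_j$.

A colour that works for $f$ also works for all translates of $f$. Choose one such colour for each orbit of flags. As there are $K+1$ colours, some colour is never chosen. Call it \emph{red}, and call a set \emph{blue} if it has one of the other colours. Then:

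\begin{itemize}
\item[(R)] \emph{If a red set fits a flag, then so does one of its blue subsets.}
\end{itemize}

\subsection*{Step 3: the contradiction}
Let $A$ be a red vertex set. Since $\delta A\notin M_0$, some edge $uv\in\delta A$, with $u\in A$, is not a bridge. By (P) it lies on a basic cycle. Applying (R) to the flag $(u,v,u)$ gives a blue set $U\subseteq A$ for which
\[
D=\delta U\cap\delta A
\]
is nonempty. As $\delta A$ is finite, we may choose a blue $U\subseteq A$ with $|D|$ as large as possible.

If $D$ were a cut, then $\delta U=D=\delta A$, since a coloured cut contains no other nonempty cut. This is impossible, as $U$ is blue and $A$ is red. So by (P) some basic cycle meets $D$ in an odd number of edges. It meets $\delta A$ in an even number of edges. It therefore contains an edge $xy\in D$ and an edge $zw\in\delta A\setminus D$, labelled so that $x,z\in A$ and $y,w\notin A$. Note that $x\in U$, because $xy\in\delta U$ and $y\notin U$.

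The set $A$ fits the flag $(x,y,z)$, so by (R) some blue set $B\subseteq A$ contains $x$ and $z$. The edge $xy$ joins $U\cap B$ to $V\setminus(U\cup B)$. By Step~1, $U\cup B$ is a blue subset of $A$. But $\delta(U\cup B)\cap\delta A$ contains both $D$ and $zw$, contrary to the choice of $U$. This proves Theorem~\ref{count}.\qed

\section{Bridges, and the proof of Theorem \ref{main}}\label{end}

A locally finite quasi-transitive graph has finitely many orbits of edges. So the next lemma needs proof only for graphs that have both bridges and vertices of infinite degree.

\begin{lemma}\label{bridges}
A quasi-transitive graph $G$ has finitely many $\Aut(G)$-orbits of bridges.
\end{lemma}

\begin{proof}
Call the orbit of a vertex its \emph{type}. As there are finitely many types, it suffices to show that bridges $xy$ and $xy'$ lie in one orbit whenever $y$ and $y'$ have the same type.

The bridges form an $\Aut(G)$-invariant forest. Let $T$ be its component containing $x$, rooted at $x$. Two vertices of $T$ of the same type have equally many $T$-neighbours of each type. So, working outwards from $x$, we can build a type-preserving automorphism $\varphi$ of $T$ with $\varphi(x)=x$ and $\varphi(y)=y'$. Indeed, at each later step $v$ and $\varphi(v)$ have the same type, as do their parents, so their children can be matched type by type.

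For $v\in V(T)$, let $H_v$ be the component of $G-E(T)$ containing $v$. These components are distinct, since the edges of $T$ are bridges. Choose $g_v\in\Aut(G)$ with $g_v(v)=\varphi(v)$. Then $g_v$ preserves $T$, so it maps $H_v$ onto $H_{\varphi(v)}$. The map that equals $g_v$ on each $H_v$, and is the identity on the other components of $G$, is an automorphism of $G$ taking $xy$ to $xy'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of the finitely many generators of the cycle space is a finite sum of cycles. So finitely many cycles generate it as an $\Aut(G)$-module. By Theorem~\ref{count}, the cut space is generated by finitely many cuts together with one bridge from each orbit of bridges. By Lemma~\ref{bridges}, this generating set is finite.
\end{proof}

For completeness we deduce accessibility \cite[Theorems 1.2 and 3.5]{H}. A finite edge set $F$ \emph{separates} two rays if they have tails in different components of $G-F$. A graph is \emph{accessible} if there is a $k$ such that any two rays separated by a finite edge set are separated by at most $k$ edges.

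\begin{corollary}
Every graph $G$ whose cycle space is a finitely generated $\Aut(G)$-module is accessible. In particular, every locally finite quasi-transitive graph whose cycle space is spanned by cycles of bounded length is accessible.
\end{corollary}

\begin{proof}
By Theorem~\ref{count} there is a $k$ such that the cuts of size at most $k$ span the cut space. Let a finite edge set $F$ separate rays $R$ and $R'$. We may assume that they lie in the same component of $G$. Let $A$ be the vertex set of the component of $G-F$ containing a tail of $R$. Then $\delta A\subseteq F$, so $\delta A=X_1+\dots+X_r$ for some cuts $X_j$ of size at most $k$.

Choose tails of $R$ and $R'$ that avoid $F$ and all the $X_j$, and join their first vertices by a path. This path meets $\delta A$ in an odd number of edges, so it meets some $X_j$ in an odd number of edges. That $X_j$ separates $R$ and $R'$.

For the second statement, note that such a graph has only finitely many orbits of cycles of each length.
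\end{proof}

\begin{remark}
The parity test (P) still holds if we assume only that, for every cycle $C$ and every finite edge set $D$, some finite sum of basic cycles agrees with $C$ on $D$. The proof of Theorem~\ref{count} therefore applies unchanged under this weaker, topological, hypothesis. Compare \cite{M}.
\end{remark}

\end{document}
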